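# A global Rao theorem for families of space curves

Claude

*Autonomous unpublished manuscript*

## Introduction

Over an algebraically closed field, Rao ([R1], [R2]) classified the even liaison classes of locally Cohen–Macaulay curves in $\mathbf P^3$ by stable classes of vector bundles. Hartshorne, Martin-Deschamps and Perrin carried this over to flat families. Let $A$ be a noetherian ring. A sheaf on $\mathbf P^3_A$ is *dissocié* if it is a finite sum $\bigoplus M_i\otimes_A\mathcal O(-i)$, with $M_i$ projective of finite type. Two $A$-flat coherent sheaves $F,F'$ are *pseudo-isomorphic* if there are exact sequences
$$0\to P\to N\to F\to0,\qquad 0\to P'\to N\to F'\to 0 \tag{1}$$
with $P,P'$ dissocié (see [HMDP1] 2.4 and 2.11 for this form of the definition).

**Rao's theorem over a local base** ([HMDP1] 3.1). *Suppose $A$ is local with infinite residue field. Two families of curves $C,C'\subset\mathbf P^3_A$ are joined by elementary biliaisons exactly when $J_C$ is pseudo-isomorphic to some $J_{C'}(h)$.*

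For a finite residue field, [HMDP1] 3.10 reaches the conclusion only after a finite étale extension. Over a non-local base, biliaison is defined there by localizing. Later versions of Rao's theorem enlarge the ambient space. Hartshorne [H] treats integral projective $S_3$ schemes with $H^1_*\mathcal O=0$ over an algebraically closed field. Somasundaram ([So] §5) treats local and graded-local rings that need not be domains, again with infinite residue field.

We remove both hypotheses on $A$, and require every chain of links to be defined over the **whole** base. The statement then acquires a new invariant. Suppose $\operatorname{Spec}A$ connected, and put $[\bigoplus M_i\otimes\mathcal O(-i)]=\sum[M_i]z^i$.

**Definition 2.11.** *The **index** of (1) is $[P']-[P]\in K_0(A)[z^{\pm1}]$. We write $\Gamma_\rho(A)$ for the subgroup of $K_0(A)$ generated by the projective modules of rank $\le\rho$.*

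**Theorem 3.3** (for curves). *Two families of curves $C,C'\subset\mathbf P^3_A$ are evenly linked if and only if, for some invertible sheaf $L$, there is a pseudo-isomorphism between $J_C$ and $J_{C'}\otimes L$ whose index lies in $\Gamma_2(A)[z^{\pm1}]$.*

There are analogous criteria for elementary biliaisons. Over a local ring the conditions on the index are automatic, so the theorem of [HMDP1] holds for every residue field. In general every value of the obstruction occurs (4.2), which determines exactly when the index can be ignored.

**Theorem 4.3 and Corollary 4.4.** *Pseudo-isomorphism up to twist characterizes even liaison in $\mathbf P^3_A$ if and only if $K_0(A)=\Gamma_2(A)$. This holds for all $A$ of dimension $\le2$, and fails for a smooth affine complex threefold.*

The base need not be affine. Call (1) a *$2$-pseudo-isomorphism* if $P,P'$ are iterated extensions of sheaves $M\otimes\mathcal O(a)$, with $M$ locally free of rank $\le2$ on the base.

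**Theorem 3.2** (for curves). *Let $S$ be a connected noetherian scheme with an ample invertible sheaf. Two families of curves in $\mathbf P^3_S$ are evenly linked if and only if their ideal sheaves are $2$-pseudo-isomorphic up to an invertible twist.*

The ample sheaf cannot be dispensed with (4.5). All these results are proved in codimension $2$ in $\mathbf P^n$, $n\ge3$. For biliaison we allow any flat ambient scheme with an ample sheaf and with $S_2$ fibres whose components have dimension $\ge2$ (Theorem 3.1). Over a field, this frees the biliaison criterion of [H] 2.4(a) from the assumptions of algebraic closure, projectivity, integrality and $H^1_*\mathcal O=0$.

The argument in §3 exchanges sections one at a time, following [H] 2.5 and 2.9. To run it globally we need sections in general position in all fibres at once, and these are constructed in §1.

## 0. Background and notation

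All schemes are noetherian, and $\pi:X\to S$ is a morphism of finite type. A section of a sheaf $F$ *vanishes at $x$* if it is zero in $F(x)=F\otimes k(x)$. For a section $g$ of an invertible sheaf, $V(g)$ is its zero set and $X_g$ the complement.

Let $X^i$ be the set of points of codimension $i$ in their fibre. A closed set is **small** if it misses $X^0\cup X^1$, and its complement is then **big**. From 1.6 onwards we assume:

**(H)** *$X$ has an ample invertible sheaf, $\pi$ is flat, the fibres satisfy $S_2$, and all their irreducible components have dimension $\ge2$.*

This holds for $\mathbf P^n_S$, $n\geq 2$, if $S$ has an ample invertible sheaf, for instance if $S$ is quasi-projective over a ring. We use two standard facts.

**0.1.** If a map $F\to G$ of coherent sheaves is injective on every fibre and $G$ is $S$-flat, then the map is injective and its cokernel is $S$-flat ([M] 22.5).

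**0.2.** Under (H), if $j:U\to X$ is a big open set, then $j_*\mathcal O_U=\mathcal O_X$. Indeed $\mathcal O_X$ has depth $\ge2$ outside $U$ ([M] 23.3). Thus $j_*j^*L=L$ for every invertible $L$.

A **family** is a closed subscheme $C\subset X$, flat over $S$, with small support. Its ideal is $J_C$, and $J_{C/D}=J_C/J_D$ for $C\subset D$. A **hypersurface** is an effective Cartier divisor flat over $S$. By 0.1, a section of an invertible sheaf that vanishes nowhere on $X^0$ defines a hypersurface.

## 1. Sections in general position

In this section $\mathcal H$ is an ample invertible sheaf on $X$. For an ideal sheaf over an affine base, 1.5 is essentially the avoidance lemma of Gabber, Liu and Lorenzini ([GLL] 5.1). We argue directly, since the construction is needed again in 1.6. The use of high powers goes back to Nagata's proof of Noether normalization, and the outline of 1.6 is that of the theory of basic elements [EE].

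*a) Bounded sets*

**Definition 1.1.** *A set $\Sigma\subset X$ is **bounded** if there are finitely many subschemes $Y_j\subset X$ such that each $x\in\Sigma$ is the generic point of a positive-dimensional irreducible component of a fibre of some $Y_j\to S$. An element of $k(x)$ is **constant** if it is algebraic over $k(\pi(x))$.*

Subsets and finite unions of bounded sets are bounded.

**Lemma 1.2.** *Let $U\subset X$ be open and $\Sigma\subset U$ bounded.*

1. *Let $\varphi,a\in\mathcal O(U)$. For all $m\gg0$, the function $\varphi^m+a$ is non-constant at every point of $\Sigma$ where $\varphi$ is non-constant.*
2. *Let $\varphi\in\mathcal O(U)$, and let $u,v$ be sections of a locally free sheaf on $U$. For all $m\gg0$, we have $(\varphi(x)^m+c)u(x)+v(x)\ne0$ whenever $x\in\Sigma$, $\varphi(x)$ is non-constant, $u(x)\neq0$, and $c\in k(x)$ is constant.*
3. *If $U$ is quasi-affine, some function on $U$ is non-constant at every point of $\Sigma$.*

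**Proof.** 1) Using finite affine covers, we may assume that $S$ is affine and that $\Sigma$ consists of generic points of fibres of a closed subscheme $Y\subset\mathbf A^e_S$ whose first two coordinates are $\varphi$ and $a$. Fix finitely many equations for $Y$. Bézout's inequality ([F] 12.3.1) gives a bound $b$ for the degrees of all irreducible components of all geometric fibres of $Y$.

Suppose that $\varphi$ is non-constant at $x$ and $\varphi^m+a$ is constant. Let $Z$ be a component of the geometric fibre whose generic point lies over $x$. The first two coordinates map $Z$ dominantly to a plane curve $y_1^m+y_2=c$. A general line meets the image of $Z$ in $m$ points. The corresponding hyperplane section of $Z$ therefore has at least $m$ components, and $m\le\deg Z\le b$.

2) Cover the locus $u\ne0$ by finitely many open sets on which the sheaf is free and some coordinate $u_i$ is invertible. Apply 1) with $a=v_i/u_i$.

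3) Cover $U$ by finitely many affine sets $U_f$, $f\in\mathcal O(U)$, each lying over an affine open set of $S$. Take these $f$, together with numerators of algebra generators of the rings $\mathcal O(U)_f$. We get functions $f_1,\dots,f_k$ whose values generate $k(x)$ over $k(\pi(x))$ for every $x\in U$. At each point of $\Sigma$ one of them is non-constant.

Put $\varphi_0=0$ and $\varphi_i=f_i^{m_i}+\varphi_{i-1}$, with $m_i$ chosen by 1). On $\Sigma$, the function $\varphi_i$ is non-constant wherever $f_i$ or $\varphi_{i-1}$ is. So $\varphi_k$ will do. ∎

*b) Avoiding a bounded set*

**Definition 1.3.** *A **condition** on a coherent sheaf $F$ is a triple $(U,G,\Sigma)$, where $U$ is open, $G$ is a locally free quotient of $F|_U$ of positive rank, and $\Sigma\subset U$ is bounded. A section of $F\otimes L$, with $L$ invertible, satisfies the condition if its image in $G\otimes L$ vanishes nowhere on $\Sigma$.*

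**Lemma 1.4.** *Fix finitely many conditions on $F$. Let $g,h\in H^0(X,\mathcal H)$, $u\in H^0(X,F)$ and $v\in H^0(X_g,F)$. There exist $m>0$, $t\in H^0(X,F\otimes\mathcal H^m)$ and $\psi\in\mathcal O(X_g)$ such that:*

*i) $t(x)=h(x)^mu(x)$ for $x\in V(g)$;*

*ii) $t=g^m(\psi u+v)$ on $X_g$;*

*iii) for each condition $(U,G,\Sigma)$ and each $x\in\Sigma\cap X_g$, the image of $t$ in $G\otimes\mathcal H^m$ vanishes at $x$ only if the images of both $u$ and $v$ do.*

**Proof.** The scheme $X_g$ is quasi-affine. Choose a function $\varphi$ on it that is non-constant on all the sets $\Sigma\cap X_g$. Choose $l$ by 1.2.2 for $\varphi,u,v$, in all the sheaves $G$. Then take $m$ so large that 1.2.2 applies to $h/g$, $u$ and $\varphi^lu+v$, and that $g^{m-1}(\varphi^lu+v)$ extends to a section $w$ over $X$. Put
$$t=h^mu+gw,\qquad \psi=(h/g)^m+\varphi^l.$$
Properties i) and ii) are clear, and so is iii) when $u$ is zero in $G(x)$. Otherwise $\psi u+v$ is non-zero in $G(x)$. This follows from the choice of $l$ if $h/g$ is constant at $x$, and from the choice of $m$ if it is not. ∎

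**Lemma 1.5.** *Given finitely many conditions on $F$, there are $d>0$ and a section of $F\otimes\mathcal H^d$ satisfying all of them.*

**Proof.** Suppose first that $X$ is quasi-affine and $\mathcal H=\mathcal O$. Then $F$ is generated by finitely many sections. We combine them one after another by 1.4, with $g=h=1$.

In general, the union $\Sigma$ of the given bounded sets lies in some $X_{g_1}\cup\dots\cup X_{g_k}$, where the $g_i$ are sections of positive powers of $\mathcal H$. We induct on $k$, for all $F$ at once; the case $k=0$ is trivial. Put $g=g_k$. By induction, some $u\in H^0(F\otimes\mathcal H^e)$ satisfies the conditions at the points of $V(g)$, and some section $h$ of a positive power of $\mathcal H$ vanishes nowhere on $\Sigma\cap V(g)$. After taking powers, $g$ and $h$ are sections of the same $\mathcal H^b$. By the first case, some $v\in H^0(X_g,F\otimes\mathcal H^e)$ satisfies the conditions on $X_g$. Now apply 1.4. ∎

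*c) Avoiding codimension one*

Assume (H) from now on. Then $X^0$ is bounded. If a subscheme $Y$ misses $X^0$, then $Y\cap X^1$ is bounded too, since its points are generic in the fibres of $Y$ and are not closed in the fibres of $X$.

**Proposition 1.6.** *Let $F$ be coherent and $W$ a small closed set. Fix finitely many conditions on $F$ whose bounded sets miss $W$, and finitely many locally free quotients $G_j$ of rank $\ge2$ of sheaves $F|_{U_j}$. There are $d>0$ and $t\in H^0(F\otimes\mathcal H^d)$ such that $t$ satisfies the conditions, $t$ vanishes on $W$, and the image of $t$ in each $G_j\otimes\mathcal H^d$ vanishes nowhere on $U_j\cap(X^0\cup X^1)$.*

**Proof.** Replacing $F$ by $J_WF$ and removing $W$ from the open sets, we may ignore $W$. We use 1.5 four times.

After twisting $F$ by a positive power of $\mathcal H$, choose $u\in H^0F$ that satisfies the given conditions and is non-zero in $G_j$ along $U_j\cap X^0$. Let $Y_j\subset U_j$ be its zero set in $G_j$.

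Choose a section $g$ of a positive power of $\mathcal H$ that vanishes nowhere on $X^0$, on the sets $Y_j\cap X^1$, or on the given bounded sets. Choose another such section $h$ that vanishes nowhere on $V(g)\cap X^1$. Taking powers, we give them the same degree.

On the quasi-affine scheme $X_g$, choose a section $v$ of $F$ that is non-zero in $G_j$ along $Y_j\cap X^1$, and non-zero in $G_j/\mathcal Ou$ along $U_j\cap X^0$. The second requirement is a condition because $G_j/\mathcal Ou$ is locally free of positive rank outside $Y_j$. The zero set $Z_j\subset U_j\cap X_g$ of $u\wedge v$ in $\bigwedge^2G_j$ misses $X^0$.

Apply 1.4 to the given conditions together with the conditions $(U_j,G_j,Z_j\cap X^1)$. By iii), the resulting $t$ satisfies the given conditions. Let $x\in U_j\cap(X^0\cup X^1)$. We check that $t$ is non-zero in $G_j$ at $x$.

- If $x\in V(g)$, then $h(x)\neq0$ and $x\notin Y_j$. Use i).
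- If $x\in X_g\setminus Z_j$, then $u,v$ are independent in $G_j(x)$. Use ii).
- If $x\in Z_j$, then $u,v$ are not both zero in $G_j(x)$. Use iii). ∎

## 2. Pseudo-isomorphisms and liaison over a base

Fix a subgroup $\Lambda\subset\operatorname{Pic}X$ containing the ample sheaf $\mathcal H$.

*a) Pseudo-isomorphisms*

**Definition 2.1.** *Two coherent sheaves $F,F'$ are **$\Lambda$-pseudo-isomorphic** if there are sequences (1) in which $P,P'$ are iterated extensions of members of $\Lambda$. On $\mathbf P^n_S$ they are **$\rho$-pseudo-isomorphic** if there are sequences (1) in which $P,P'$ are iterated extensions of sheaves $\pi^*M(a)$, with $M$ locally free of rank $\le\rho$.*

For $S$ connected, $\rho=1$ is the case $\Lambda=\operatorname{Pic}\mathbf P^n_S$. For $S$ affine and $n\ge2$ the extensions that build $P$ and $P'$ split, so $\rho=\infty$ gives the pseudo-isomorphism of the introduction.

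**Remarks 2.2.**

1) These are equivalence relations, compatible with direct sums and with twists (by $\Lambda$, in the first case). For transitivity, suppose $N_1$ maps onto $F,F'$ with kernels $P_1,P_1'$, and $N_2$ maps onto $F',F''$ with kernels $P_2,P_2'$. Then $N_1\times_{F'}N_2$ maps onto $F$ and $F''$. The kernels are extensions of $P_1$ by $P_2$ and of $P_2'$ by $P_1'$.

2) If $F,F'$ are $S$-flat, the sequences (1) stay exact on the fibres. By the depth lemma, for $e<\operatorname{depth}\mathcal O_{X_s,x}$ we have $\operatorname{depth}_xF_s\ge e$ if and only if $\operatorname{depth}_xF'_s\ge e$.

*b) Admissible sheaves*

The following is a relative form of part of condition $T$ in [H] 1.6.

**Definition 2.3.** *An $S$-flat coherent sheaf $N$ is **admissible** of rank $r\ge1$ if the associated points of all the $N_s$ lie in $X^0$, and if on some big open set $N$ is locally free of rank $r$ with determinant the restriction of a member of $\Lambda$.*

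An extension of an admissible sheaf by a locally free sheaf of constant rank with determinant in $\Lambda$ is admissible.

**Lemma 2.4.**

1. *The admissible sheaves of rank $1$ are the sheaves $J_C\otimes L$, with $C$ a family and $L\in\Lambda$. The sheaf determines $C$.*
2. *Let $N$ be admissible of rank $r\ge2$, let $T\in\Lambda$, and let $t:T\to N$ vanish nowhere on $X^0\cup X^1$. Then $t$ is injective and $N/T$ is admissible. If $r=2$, the family attached to $N/T$ contains every point where $t$ vanishes.*

**Proof.** 1) The sheaf $J_C\otimes L$ is admissible because $(J_C)_s\subset\mathcal O_{X_s}$. Conversely, an isomorphism $N|_U\simeq L|_U$ on a big open set gives a map $N\to j_*j^*L=L$. It is injective on the fibres, by the hypothesis on associated points, and 0.1 applies. By 0.2 this map identifies $L$ with $N^{\vee\vee}$, so $C$ is unique.

2) The map $t$ is injective on the fibres, so it is injective with flat cokernel. The cokernel is locally free on a big open set, with determinant $\det N\otimes T^{-1}$. Outside that set $T_s$ has depth $\ge2$ and $N_s$ has depth $\ge1$, so $(N/T)_s$ has depth $\ge1$. Finally, if $t(x)=0$, then $(N/T)(x)=N(x)$ has dimension $\ge2$ by semicontinuity, so $N/T$ is not invertible at $x$. ∎

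Applying 1.6 and 2.4 repeatedly gives the next result. For curves over a local base, see [HMDP2].

**Proposition 2.5.** *Let $N$ be admissible of rank $\ge2$ and let $W$ be small. There is an exact sequence $0\to P\to N\to J_C\otimes L\to0$, where $P$ is an iterated extension of powers of $\mathcal H$, $L\in\Lambda$, and $C$ is a family whose support contains $W$.* ∎

*c) Biliaison and liaison*

**Definition 2.6.** *Two families $C,C'$ differ by an **elementary $\Lambda$-biliaison** if they lie on a hypersurface $Q$ with $\mathcal O(Q)\in\Lambda$, and $J_{C/Q}\simeq J_{C'/Q}\otimes L$ for some $L\in\Lambda$. We omit $\Lambda$ when it is $\operatorname{Pic}X$. On $\mathbf P^n_S$, an elementary biliaison is **strict** if $L=\mathcal O(h)$.*

The strict biliaisons are those of [HMDP1] 1.5. Over a local ring every elementary biliaison is strict.

For the rest of §2, $X=\mathbf P^n_S$ with $n\ge3$, and $S$ is connected with an ample invertible sheaf. A **CM family** is a family whose fibres are non-empty, locally Cohen–Macaulay and of pure codimension $2$. For $n=3$ these are the families of curves.

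A non-empty family has non-empty fibres, being flat and proper. It is CM if and only if $\operatorname{depth}_xJ_{C_s}\ge\dim\mathcal O_{X_s,x}-1$ for all $x$. By 2.2.2, this property passes between non-empty families whose ideals are pseudo-isomorphic up to twist, in any of the senses above.

As in [HMDP1] 1.1 and 1.3, a **complete intersection** is a family $D$ whose fibres are complete intersections of a fixed bidegree $(a,b)$, with $1\le a\le b$. Two CM families $C,C'\subset D$ are **linked** by $D$ if $J_D:J_C=J_{C'}$ and $J_D:J_{C'}=J_C$. They are **evenly linked** if they are joined by an even number of such links. Globally, $D$ need not be the intersection of two hypersurfaces. This is the source of the rank $2$ in our statements.

**Lemma 2.7.** *A complete intersection $D$ has a Koszul resolution $0\to\det V\to V\to J_D\to0$. If $a=b$, then $V=\pi^*M(-a)$ with $M$ of rank $2$. If $a<b$, then $V$ is an extension of two invertible sheaves.*

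**Proof.** Since $H^1_*J_{D_s}=0$, the two equations of a fibre lift over an affine neighbourhood of $s$. After shrinking it, the lifts generate $J_D$, and their Koszul complex is exact by 0.1. Over an affine base, $\operatorname{Hom}$ and $\operatorname{Ext}^1$ from $\mathcal O(-a)\oplus\mathcal O(-b)$ to $\mathcal O(-a-b)$ vanish. So two such presentations differ by a unique automorphism of $\mathcal O(-a)\oplus\mathcal O(-b)$, and the presentations glue. The transition matrices have entries in $\mathcal O_S$ if $a=b$, and are triangular if $a<b$. ∎

When $D=Q\cap Q'$ we take $V=\mathcal O(-Q)\oplus\mathcal O(-Q')$. The next statement combines the mapping cone of [PS] with Kleppe's result on residual families ([K] 2.4); compare [HMDP1] 2.25.

**Proposition 2.8.** *Let $C$ be a CM family strictly contained in a complete intersection $D$. Extend $V\to J_C$ to a surjection $V\oplus F\to J_C$, with $F$ locally free, and let $E$ be the kernel. Then $E$ is locally free, $J_D:J_C$ defines a CM family $C'$ linked to $C$, and there is an exact sequence*
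$$0\to F^\vee\to E^\vee\to J_{C'}\otimes\det V^\vee\to0.$$

**Proof.** The sheaf $E$ is flat with locally free fibres, hence locally free. Dualizing the two resolutions gives a diagram with exact rows
$$\begin{array}{ccccccccc}
0&\to&(V\oplus F)^\vee/\mathcal O&\to&E^\vee&\to&\mathcal Ext^2(\mathcal O_C,\mathcal O)&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&V^\vee/\mathcal O&\to&\det V^\vee&\to&\mathcal O_D\otimes\det V^\vee&\to&0.
\end{array}$$
The left arrow is onto, with kernel $F^\vee$. The right arrow is the inclusion of $\mathcal Hom(\mathcal O_C,\mathcal O_D)=J_{C'/D}$ in $\mathcal O_D$, twisted by $\det V^\vee$. The snake lemma gives the sequence.

The same computation applies in each fibre. So the resolution $0\to F^\vee\to E^\vee\to\det V^\vee$ stays exact on the fibres. Hence $C'$ is flat, and $C'_s$ is the residual of $C_s$ in $D_s$. As $C\neq D$, the family $C'$ is non-empty. By [PS], $C'_s$ is locally Cohen–Macaulay of pure codimension $2$ and has residual $C_s$. The residual of $C'$ is therefore flat, contained in $C$, and has the same fibres as $C$. So it equals $C$. ∎

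**Corollary 2.9.** *Let $C\subset D$ and $C'\subset D'$ be CM families in complete intersections, with $J_{C/D}\simeq J_{C'/D'}\otimes L\ne0$ for an invertible $L$. Then $D$ and $D'$ link $C$ and $C'$ to the same family.*

**Proof.** The two sheaves have the same annihilator, so $J_D:J_C=J_{D'}:J_{C'}$. ∎

**Proposition 2.10.** *An elementary biliaison between CM families is a composite of two links, each by an intersection of two hypersurfaces.*

**Proof.** Put $G=J_{C/Q}\simeq J_{C'/Q}\otimes L$, and let $N$ be the fibre product of $J_C$ and $J_{C'}\otimes L$ over $G$. Let $W$ be a linear subspace of codimension $2$. By 1.6 there is a map $t:T\to N$, with $T$ invertible, that vanishes on $W$ and whose image in $J_C$ vanishes nowhere on $Q\cap X^1$.

At points of $Q\cap X^1$, the sheaves $J_C$, $G$ and $J_{C'}\otimes L$ have the same fibre. So both images of $t$ define hypersurfaces that cut $Q$ in complete intersections, $D\supset C$ and $D'\supset C'$. We have $G/t(T)=J_{C/D}\simeq J_{C'/D'}\otimes L$. This sheaf is non-zero along $W\cap Q$, which is non-empty as $n\geq3$. Apply 2.9. ∎

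*d) The index*

Now let $S=\operatorname{Spec}A$, still connected. For $P=\bigoplus\pi^*M_i(-i)$ put $[P]=\sum[M_i]z^i$.

**Definition 2.11.** *The **index** of a pseudo-isomorphism (1) is $[P']-[P]\in K_0(A)[z^{\pm1}]$. The subgroup of $K_0(A)$ generated by the projective modules of rank $\le\rho$ is denoted $\Gamma_\rho=\Gamma_\rho(A)$.*

If the $A$-modules $H^0F(k)$ have finite projective dimension and vanish for $k\ll0$, put
$$\chi(F)=(1-z)^{n+1}\sum_k\,[H^0F(k)]\,z^k.$$
Then $\chi(P)=[P]$, so $[P]$ does not depend on the decomposition of $P$. By 2.2.1, indices add under composition. The sequences (1) are exact on twisted global sections, so
$$[P']-[P]=\chi(F)-\chi(F') \tag{2}$$
whenever the right side is defined. For ideal sheaves over a regular ring it is always defined.

**Lemma 2.12.** *Suppose the index of (1) is $[B']-[B]$, with $B,B'$ dissocié. Then there are sequences (1), for the same $F,F'$, with kernels $B\oplus E$ and $B'\oplus E$, where $E$ is a sum of sheaves $\mathcal O(a)$. In particular, $F$ and $F'$ are $\rho$-pseudo-isomorphic if and only if they have a pseudo-isomorphism with index in $\Gamma_\rho[z^{\pm1}]$.*

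**Proof.** Let $P_i,P'_i,B_i,B'_i$ be the projective modules that multiply $\mathcal O(-i)$ in the four sheaves. For each of the finitely many $i$ that occur, there is an integer $k_i$ with
$$P'_i\oplus B_i\oplus A^{k_i}\simeq P_i\oplus B'_i\oplus A^{k_i}.$$
Choose $R_i$ with $P_i\oplus R_i$ free of finite rank. Add $\bigoplus\pi^*(R_i\oplus B_i\oplus A^{k_i})(-i)$ to $N$, mapping it to zero in $F$ and $F'$. The new kernels have the stated form, with $E=\bigoplus\pi^*(P_i\oplus R_i\oplus A^{k_i})(-i)$. ∎

## 3. The global Rao theorem

*a) Statements*

**Theorem 3.1.** *Let $X\to S$ satisfy (H), and let $\Lambda\subset\operatorname{Pic}X$ be a subgroup containing an ample sheaf. Two families $C,C'$ are joined by elementary $\Lambda$-biliaisons if and only if $J_C$ and $J_{C'}\otimes L$ are $\Lambda$-pseudo-isomorphic for some $L\in\Lambda$.*

*If the kernels in (1) have rank $r$, then $2r$ elementary biliaisons suffice. The supports of the intermediate families can be made to contain any given small closed set $W$.*

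With 2.5, this is a bijection between biliaison classes and classes of admissible sheaves up to $\Lambda$-pseudo-isomorphism and twist.

The intermediate families inherit the usual properties of $C$, by 2.2.2. If the fibres of $X$ are $S_3$, and those of $C$ have pure codimension $2$ and no embedded components, the same holds all along the chain. In $\mathbf P^n_S$ we take for $W$ a linear subspace of codimension $2$; a chain between CM families then consists of CM families.

**Theorem 3.2.** *Let $S$ be connected with an ample invertible sheaf, and let $n\ge3$. Two CM families $C,C'\subset\mathbf P^n_S$ are evenly linked if and only if $J_C$ and $J_{C'}\otimes L$ are $2$-pseudo-isomorphic for some invertible $L$. If only intersections of two hypersurfaces are allowed as links, the same holds with $1$-pseudo-isomorphism.*

**Theorem 3.3.** *Let $A$ be a noetherian ring with connected spectrum, and let $C,C'\subset\mathbf P^n_A$ be CM families, $n\geq3$.*

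1. *They are evenly linked if and only if there is a pseudo-isomorphism between $J_C$ and some $J_{C'}\otimes L$ with index in $\Gamma_2[z^{\pm1}]$.*
2. *They are joined by elementary biliaisons if and only if there is one with index in $\Gamma_1[z^{\pm1}]$.*
3. *They are joined by strict elementary biliaisons if and only if there is one with $L=\mathcal O(h)$ and index in $(1-z)\Gamma_1[z^{\pm1}]$.*

If $A$ is local, then $K_0(A)=\Gamma_1=\mathbf Z$. The index vanishes at $z=1$ because $P$ and $P'$ have the same rank. So [HMDP1] 3.1 holds with no hypothesis on the residue field.

*b) Proof: necessity*

Consider an elementary biliaison $J_{C/Q}\simeq J_{C'/Q}\otimes L$. The fibre product of $J_C$ and $J_{C'}\otimes L$ over this sheaf gives sequences (1) with $P=\mathcal O(-Q)\otimes L$ and $P'=\mathcal O(-Q)$. If $L=\mathcal O(h)$, the index is $(1-z^{-h})[\mathcal O(-Q)]$. With 2.2.1, this proves necessity in 3.1, 3.3.2 and 3.3.3.

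Next let $C$ and $C'$ be linked to $C''$ by $D$ and $D'$, with bundles $V$ and $V'$ as in 2.7. Extend their maps to a surjection $V\oplus V'\oplus F\to J_{C''}$, where $F$ is a sum of invertible sheaves, and let $E$ be the kernel. Two applications of 2.8 give
$$0\to(V'\oplus F)^\vee\to E^\vee\to J_C\otimes\det V^\vee\to0,$$
$$0\to(V\oplus F)^\vee\to E^\vee\to J_{C'}\otimes\det V'^\vee\to0.$$
This is a $2$-pseudo-isomorphism, and a $1$-pseudo-isomorphism if $V$ and $V'$ split. Necessity in 3.2 and 3.3.1 follows.

*c) Proof: sufficiency for biliaison*

A **tower** on $N$ ending at $C$ is a sequence of surjections
$$N=N_k\to\dots\to N_1\to N_0=J_C\otimes L,$$
where $L\in\Lambda$ and the kernels are locally free of constant positive rank with determinant in $\Lambda$. All the $N_i$ are admissible. The *last kernel* is that of $N_1\to N_0$.

**Lemma 3.4.** *Consider two towers on $N$, ending at $C$ and $C'$, whose last kernels $K$ and $K'$ are invertible. For some $d>0$ there is a subsheaf $T\simeq K\otimes\mathcal H^{-d}$ of $N$ with the following properties.*

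*The sheaves $N_i/T$, $i\geq1$, form a tower on $N/T$ with the same kernels as the first tower, except that $K$ is removed. It ends at a family $C_1$ whose support contains $W$, and there is an elementary $\Lambda$-biliaison*
$$J_{C/Q}\simeq J_{C_1/Q}\otimes K\otimes T^{-1}.$$
*The same holds for the second tower, with $K'$ in place of $K$.*

**Proof.** The sheaves $N_1,N'_1$ have rank $2$. Apply 1.6 to $N\otimes K^{-1}$. We get $t:T\to N$, vanishing on $W$, whose images in $N_1,N_1'$ vanish nowhere on $X^0\cup X^1$, and whose images in $N_0,N_0'$ vanish nowhere on $X^0$. The rest of the argument is the same for both towers.

The sheaf $T$ injects into $N_0$, hence into every $N_i$. So dividing by $T$ does not change the kernels of the maps $N_i\to N_{i-1}$. By 2.4, $N_1/T=J_{C_1}\otimes L_1$, with $W\subset C_1$ and $L_1=L\otimes K\otimes T^{-1}$.

The map $T\to N_0\subset L$ defines a hypersurface $Q\supset C$. On a big open set, both this map and $K\to N_1/T\subset L_1$ are given, up to units, by the determinant of $K\oplus T\to N_1$. So the second map also defines a hypersurface, which equals $Q$ by 0.2. Therefore
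$$J_{C/Q}\otimes L\simeq N_1/(K+T)\simeq J_{C_1/Q}\otimes L_1.\qquad∎$$

**Proof of 3.1.** Filtering $P$ and $P'$ in (1) gives two towers on $N$, each with $r$ invertible kernels. Apply 3.4 a total of $r$ times. Each application moves each of the two end families by one elementary biliaison. At the end the top sheaf has rank $1$, and the two families coincide by 2.4.1. ∎

**Proof of 3.3.2 and 3.3.3.** Assertion 2 follows from 3.1 and 2.12.

For 3, an element of $(1-z)\Gamma_1[z^{\pm1}]$ is a sum of terms $[M](z^b-z^a)$ with $M$ invertible. By 2.12 we may therefore assume $P=\bigoplus K_j$ and $P'=\bigoplus K_j(h_j)$, with each $K_j$ invertible. Filter the two sums in the same order, and take $\mathcal H=\mathcal O(1)$. In each application of 3.4, both $K\otimes T^{-1}$ and $K'\otimes T^{-1}$ are then powers of $\mathcal O(1)$. So all the biliaisons are strict. ∎

*d) Proof: sufficiency for liaison*

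The assertion of 3.2 on $1$-pseudo-isomorphism follows from 3.1 and 2.10. It remains to deal with kernels of rank $2$. Take $\Lambda=\operatorname{Pic}X$, and let $W$ be a linear subspace of codimension $2$.

**Lemma 3.5.** *Let $0\to V\to N\to J_C\otimes L\to0$ be exact, where $C$ is a CM family and $V=\pi^*M(-a)$ with $M$ of rank $2$. Then $N$ has a tower with invertible kernels, ending at a CM family joined to $C$ by two links.*

**Proof.** The sheaf $N$ is admissible of rank $3$. By 1.6, choose $t:T\to N$ that vanishes nowhere on $X^0\cup X^1$ and whose image in $L$ defines a hypersurface $Q\supset C$. Then choose $t':T'\to N$ whose image in $N/T$ vanishes nowhere on $X^0\cup X^1$, and whose image in $L$ vanishes nowhere on $Q\cap X^1$. Take both to vanish on $W$.

By 2.4, $N/(T+T')=J_{C'}\otimes L'$ with $W\subset C'$. The family $C'$ is CM by 2.2.2.

The images of $t,t'$ in $L$ define a complete intersection $D\supset C$. The image of $V$ in $L'$ is $J_{D'}\otimes L'$ for some subscheme $D'\supset C'$. We have
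$$J_{C/D}\otimes L\simeq N/(V+T+T')\simeq J_{C'/D'}\otimes L'.$$
This sheaf is non-zero along $W$, since $t$ and $t'$ vanish there. It is supported in $D$, so the support of $D'$ lies in $C'\cup D$ and is small.

Locally on $S$, the scheme $D'$ is defined by two forms of the same degree. Its fibres are non-empty of codimension $\geq 2$, so these forms are a regular sequence in each fibre. By 0.1, $D'$ is flat, hence a complete intersection. Apply 2.9. ∎

**Proof of 3.2 and 3.3.1.** A $2$-pseudo-isomorphism gives two towers on a sheaf $N$, whose kernels are invertible or of the form $\pi^*M(-a)$ with $M$ of rank $2$. We show by induction on the rank of $N$ that two such towers, ending at CM families, end at evenly linked families. Rank $1$ is 2.4.1.

If a last kernel has rank $2$, apply 3.5 to the last step of that tower. This replaces the step by two steps with invertible kernels, at the cost of two links. So we may assume both last kernels are invertible. Then 3.4 lowers the rank of $N$, and by 2.10 it changes each end family by two links. This proves 3.2, and 3.3.1 follows by 2.12. ∎

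*e) Odd liaison*

**Theorem 3.6.** *In the setting of 3.2, let $0\to E\to F\to J_C\to0$ be exact, with $F$ a sum of invertible sheaves. Then $C$ and $C'$ are joined by an odd number of links if and only if $E^\vee$ is $2$-pseudo-isomorphic to some $J_{C'}\otimes L$.*

**Proof.** By 1.5, $C$ lies on a hypersurface. Applying 2.10 to the identity biliaison, we see that some $D$ links $C$ to a family $C_1$. The kernel $E_1$ of $V\oplus F\to J_C$ is an extension of $V$ by $E$. So $E_1^\vee$ maps onto $E^\vee$ with kernel $V^\vee$. By 2.8 it also maps onto a twist of $J_{C_1}$, with kernel $F^\vee$. Apply 3.2 to $C_1$ and $C'$. ∎

## 4. Sharpness

In a) and b), $A$ is a noetherian ring with connected spectrum, and $n\ge3$.

*a) Arithmetically Cohen–Macaulay families*

A CM family is **ACM** if its fibres are arithmetically Cohen–Macaulay. Over an algebraically closed field these form a single liaison class, by the theorem of Apéry, Gaeta and Peskine–Szpiro [PS]. Over a ring they realize every value of the obstruction.

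**Lemma 4.1.** *Let $C$ be ACM. The modules $H^0J_C(k)$ are projective. If $F$ is dissocié and $F\to J_C$ is onto on $H^0_*$, its kernel $E$ is dissocié.*

**Proof.** Since $H^1_*J_{C_s}=0$, the modules $H^0J_C(k)$ are projective and commute with base change. So $H^0_*E$ is $A$-flat. Its fibres are first syzygies of ideals of projective dimension $1$, hence free. By the fibrewise flatness criterion, it is projective over $R=A[x_0,\dots,x_n]$. A graded projective $R$-module of finite type has the form $\bigoplus M_i\otimes_AR(-i)$. ∎

**Theorem 4.2.** *The map $C\mapsto\chi(J_C)$ induces a bijection*
$$\{\text{ACM families in }\mathbf P^n_A\}/\text{even liaison}\ \xrightarrow{\ \sim\ }\ (K_0(A)/\Gamma_2)[z^{\pm1}]\big/(\operatorname{Pic}A\times z^{\mathbf Z}),$$
*where the group acts by multiplication. An ACM family $C$ is joined to a complete intersection by a chain of links, of either parity, if and only if $[H^0J_C(k)]\in\Gamma_2$ for all $k$.*

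**Proof.** In the notation of 4.1, $\chi(J_C)=[F]-[E]$ is a Laurent polynomial. For any invertible $L$, the sheaf $F\oplus L$ maps onto $J_C$ and onto $L$ with dissocié kernels. So all twists of ideals of ACM families are pseudo-isomorphic to one another, with index given by (2). By 3.3.1, the map is well defined and injective.

Every element of $(K_0(A)/\Gamma_2)[z^{\pm1}]$ is the class of a dissocié sheaf $N$ of rank $\ge2$. Proposition 2.5 gives $0\to P\to N\to J_C\otimes L\to0$, with $C$ non-empty and $P$ a sum of sheaves $\mathcal O(a)$. This resolution shows that $C$ is ACM and that $\chi(J_C\otimes L)\equiv[N]$. So the map is surjective.

The last condition in the theorem is equivalent to $\chi(J_C)\in\Gamma_2[z^{\pm1}]$. Complete intersections satisfy it, by 2.7. So it remains to show that a single link preserves the ACM families that satisfy it. In 2.8, take for $F$ a sum of sheaves $\mathcal O(a)$ mapping onto $H^0_*J_C$. Then $E$ is dissocié and $[E]\in\Gamma_2[z^{\pm1}]$. The group $\Gamma_2$ is stable under duals and invertible twists, so the resolution in 2.8 gives the claim. ∎

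*b) When the index can be ignored*

**Theorem 4.3.**

1. *Pseudo-isomorphism of ideals up to an invertible twist characterizes even liaison of CM families in $\mathbf P^n_A$ if and only if $K_0(A)=\Gamma_2(A)$.*
2. *Pseudo-isomorphism up to a shift characterizes strict biliaison of such families if and only if $(\operatorname{rank},\det):K_0(A)\to\mathbf Z\oplus\operatorname{Pic}A$ is injective.*

**Proof.** 1) This follows from 3.3.1 and from 4.2 and its proof.

2) Suppose the map is injective. Then $[M]=[\det M]+\operatorname{rank}M-1$, so $K_0(A)=\Gamma_1$. In a pseudo-isomorphism between $J_C$ and $J_{C'}(h)$, the kernels have the same rank. Also $\det P\simeq(\det P')(h)$ on a big open set, hence everywhere. So the value of the index at $z=1$ has rank $0$ and trivial determinant, and is therefore zero. Apply 3.3.3.

Conversely, an element of the kernel has the form $[M]-r$, with $M$ of rank $r\geq1$ and trivial determinant. Apply 2.5 to $\pi^*M\oplus\mathcal O$, with $\Lambda$ generated by $\mathcal O(1)$. We get an ACM family $C$ for which $\chi(J_C)$ takes the value $[M]+1-r$ at $z=1$. Its ideal is pseudo-isomorphic to that of a linear subspace, for which $\chi=2z-z^2$. If the two are joined by strict biliaisons, then 3.3.3 and (2) give $[M]=r$. ∎

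Both conditions hold when $K_0(A)=\mathbf Z$, for instance for connected semilocal rings, for $\mathbf Z$, and for polynomial rings over a field.

**Corollary 4.4.** *Pseudo-isomorphism up to twist characterizes even liaison whenever $\dim A\le2$. Over a suitable smooth affine complex threefold, there is an ACM family of space curves that no chain of links joins to a complete intersection, although its ideal is pseudo-isomorphic to that of a line.*

**Proof.** By Serre's splitting theorem [Se], a projective module of rank $>\dim A$ has a free summand of rank $1$. So $K_0(A)=\Gamma_2$ when $\dim A\le2$.

Let $Y\subset\mathbf P^4_{\mathbf C}$ be a smooth quintic, $Y_0$ a smooth hyperplane section, and $U=Y\setminus Y_0=\operatorname{Spec}A$. By the Lefschetz theorem, $\operatorname{Pic}U=0$. Hence $c_3:K_0(A)\to CH_0(U)$ is additive, and it kills $\Gamma_2$. For a closed point $x$ we have $c_3(\mathcal O_x)=2[x]$ ([F] 15.3.1). The group $CH_0(U)$ is divisible, being a quotient of the degree-zero part of $CH_0(Y)$. So $c_3$ is onto.

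The theorem of Mumford and Roitman ([V] 10.17) says that a smooth complex projective variety whose $CH_0$ is supported on a subvariety of dimension $<k$ has no non-zero holomorphic $k$-form. Since $\omega_Y\simeq\mathcal O_Y$, the group $CH_0(Y)$ is not supported on $Y_0$. Thus $CH_0(U)\ne0$ and $K_0(A)\ne\Gamma_2$. Now apply 4.2. ∎

*c) A base without an ample sheaf*

**Example 4.5.** *Theorem 3.2 fails over a connected regular non-separated scheme of finite type over $\mathbf Z$.*

Let $B=\mathbf Z[\sqrt{-5}]$. Its Picard group has order $2$, and its generator $M$ becomes trivial on inverting either $2$ or $3$. Put $S_0=\operatorname{Spec}B[a]$, where $a$ is a variable. It is covered by the open sets $S_p=S_0\setminus V(a,p)$, $p=2,3$. Glue $S_2$ and $S_3$ along $a\neq0$ only, and call the result $S$. The divisor $a=0$ in $S$ is $\operatorname{Spec}B[1/2]\sqcup\operatorname{Spec}B[1/3]$, and $M$ is trivial on it.

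On $\mathbf P^3_{S_0}$, let $N$ be the kernel of
$$(a,x_0,\dots,x_3):\mathcal O\oplus\mathcal O(-1)^4\to\mathcal O.$$
It is locally free, and $H^1_*N=B$. By 2.5 there are families of curves $C$ and $C'$ whose ideals are, up to twist, $1$-pseudo-isomorphic to $N\oplus N$ and $N\oplus(N\otimes M)$ respectively.

The map $\mathcal O(-1)^4\to N$ given by $q\mapsto(-\sum x_iq_i,\,aq)$ is injective, and its cokernel $G$ is killed by $a$. Over $S$ we therefore have $G\simeq G\otimes M$, so $N$ and $N\otimes M$ become $1$-pseudo-isomorphic. Thus the ideals of $C_S$ and $C'_S$ are $1$-pseudo-isomorphic up to twist.

Suppose $C_S$ and $C'_S$ were evenly linked. A flat family is the schematic closure of its part over $a\ne0$. So the restrictions to $S_2$ and $S_3$ of each family and each complete intersection in the chain agree over $S_2\cap S_3\subset S_0$. The chain therefore descends to $S_0$.

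Over $S_0$ a pseudo-isomorphism preserves $H^1_*$. So 3.2 gives $B^2\simeq(B\oplus M)\otimes M'$ for some $M'\in\operatorname{Pic}B$. Taking determinants makes $M$ trivial, a contradiction. ∎

## References

[EE] Eisenbud D. and Evans E. G., Generating modules efficiently: theorems from algebraic K-theory, J. Algebra 27, 1973, 278–305.

[F] Fulton W., Intersection theory, Springer, 1984.

[GLL] Gabber O., Liu Q. and Lorenzini D., Hypersurfaces in projective schemes and a moving lemma, Duke Math. J. 164, 2015, 1187–1270.

[H] Hartshorne R., On Rao's theorems and the Lazarsfeld–Rao property, Ann. Fac. Sci. Toulouse (6) 12, 2003, 375–393.

[HMDP1] Hartshorne R., Martin-Deschamps M. and Perrin D., Un théorème de Rao pour les familles de courbes gauches, arXiv:alg-geom/9710017, 1997.

[HMDP2] Hartshorne R., Martin-Deschamps M. and Perrin D., Construction de familles minimales de courbes gauches, arXiv:alg-geom/9711007, 1997.

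[K] Kleppe J. O., Liaison of families of subschemes in $\mathbf P^n$, in Algebraic curves and projective geometry, Lecture Notes in Math. 1389, Springer, 1989, 128–173.

[M] Matsumura H., Commutative ring theory, Cambridge University Press, 1986.

[PS] Peskine C. and Szpiro L., Liaison des variétés algébriques I, Invent. Math. 26, 1974, 271–302.

[R1] Rao A. P., Liaison among curves in $\mathbf P^3$, Invent. Math. 50, 1979, 205–217.

[R2] Rao A. P., Liaison equivalence classes, Math. Ann. 258, 1981, 169–173.

[Se] Serre J.-P., Modules projectifs et espaces fibrés à fibre vectorielle, Séminaire Dubreil–Pisot, 1957/58, exposé 23.

[So] Somasundaram S., Gorenstein linkage of ideals and doubly layered filtrations of MCM modules, arXiv:2611.21901, 2026.

[V] Voisin C., Hodge theory and complex algebraic geometry II, Cambridge University Press, 2003.
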